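\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\sphere}{S^{n-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\conv}{\mathrm{Conv}(\mathbb{R}^n)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\inte}{int}
\numberwithin{equation}{section}

\begin{document}
\title[A Minkowski problem for $\alpha$-concave functions]
{A Minkowski problem for $\alpha$-concave functions via direct maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $-\frac1n<\alpha<0$, Li, Nguyen and Ye used optimal transport to solve the
Minkowski problem for the Euclidean surface area measures of $\alpha$-concave
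measures. We give a short elementary proof. The solution has no singular part,
and its spherical surface area measure is shown to vanish by comparing a
maximizer with its dilates. We also give a short proof of their variational
formula for the total mass.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $-\frac1n<\alpha<0$ is fixed and $p=-\frac1\alpha$, so that $p>n$.
A function $f:\Rn\to[0,\infty)$ is \textit{$\alpha$-concave} if
$f=(1-\alpha\varphi)^{1/\alpha}$ for a convex function
$\varphi:\Rn\to(\frac1\alpha,\infty]$, called its \textit{base}. We write
$K_f=\overline{\dom\varphi}$ for its support and $J(f)=\int_{\Rn}f\,dx$ for its
total mass. Rotem \cite{Rot13} and Milman and Rotem \cite{MR13} carried support
functions and Minkowski addition over from convex bodies to this class.

Surface area measures arise when volume is differentiated along a Minkowski
sum. For log-concave functions, the corresponding derivative of $J$ was
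computed by Colesanti and Fragal\`a \cite{CF13} under regularity assumptions,
and by Rotem \cite{Rot22,Rot23} in general. Li, Nguyen and Ye \cite{LNY25}
treated $\alpha$-concave functions. The first of their two main results
\cite[Theorems 3.10 and 3.11]{LNY25} is contained in the following statement,
whose notation is recalled in Section \ref{sec-pre}.

\vskip 2mm\noindent{\bf Theorem \ref{thm-var}.} {\em
Let $\varphi\in\conv$ be coercive, with $\inf\varphi>\frac1\alpha$ and
$\inte(\dom\varphi)\neq\emptyset$. Let $\psi\in\conv$ satisfy
$\psi^*\le\beta_1\varphi^*+\beta_2$ for some $\beta_1>0$ and $\beta_2\in\R$.
Put $f=(1-\alpha\varphi)^{1/\alpha}$ and
$f_t=(1-\alpha(\varphi^*+t\psi^*)^*)^{1/\alpha}$. Then $f_t$ is well defined
for small $t>0$, and
\begin{equation}\label{var}
\lim_{t\to0^+}\frac{J(f_t)-J(f)}{t}
=\int_{\Rn}\psi^*(\nabla\varphi)f^{1-\alpha}\,dx
+\int_{\partial K_f}h_{\dom\psi}(\nu_{K_f})f\,d\cH^{n-1},
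\end{equation}
where both integrals converge absolutely.}
\vskip 2mm

The two terms in \eqref{var} define the \textit{Euclidean} and the
\textit{spherical surface area measures} of $f$:
$$
\mu_\alpha(f,\cdot)=(\nabla\varphi)_\sharp(f^{1-\alpha}\,dx),\qquad
\nu_\alpha(f,\cdot)=(\nu_{K_f})_\sharp\big(f\,d\cH^{n-1}|_{\partial K_f}\big).
$$
The associated Minkowski problem asks for $f$ with $\mu_\alpha(f,\cdot)$
prescribed and $\nu_\alpha(f,\cdot)=0$. In \cite{LNY25} it is relaxed as
follows. An \textit{$\alpha$-concave measure} is a measure
$\varrho=f\,dx+\varrho^s$, where the base $\varphi$ of $f$ may now take the
value $\frac1\alpha$, and $\varrho^s$ is a singular measure concentrated on
$\{\varphi=\frac1\alpha\}$. For finite $\varrho$, one calls $\mu$ a Euclidean
surface area measure of $\varrho$ if some measure with marginals
$f^{1-\alpha}dx+\varrho^s$ and $\mu$ is supported in the graph of
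$\partial\varphi$. The spherical surface area measure of $\varrho$ is
$\nu_\alpha(f,\cdot)$. Our main purpose is a simple proof of the next theorem,
whose last sentence gives \cite[Theorem 4.11]{LNY25} with $\varrho^s=0$.

\vskip 2mm\noindent{\bf Theorem \ref{thm-mink}.} {\em
Let $\mu$ be a probability measure on $\Rn$ that has finite first moment and
barycenter $o$, and is not supported in a hyperplane. Then there is a coercive
$\varphi\in\conv$ with $\inf\varphi>\frac1\alpha$ such that
$f=(1-\alpha\varphi)^{1/\alpha}$ satisfies $\mu_\alpha(f,\cdot)=\mu$ and
$\nu_\alpha(f,\cdot)=0$. In particular, $f\,dx$ is a finite $\alpha$-concave
measure with Euclidean surface area measure $\mu$ and zero spherical surface
area measure.}
\vskip 2mm

The log-concave analogue is the moment measure theorem of Cordero-Erausquin and
Klartag \cite{EK15}, which followed work of Berman and Berndtsson \cite{BB13}.
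Santambrogio \cite{San16} reproved it by optimal transport. Falah and Rotem
\cite{FR25} extended it to nonzero spherical measures, which they identify by
means of the first variation formula and Matheron's theorem on Minkowski
differences. The closest work to ours is Klartag's \cite{Kla17} on $q$-moment
measures, which rests on the Borell--Brascamp--Lieb inequality, together with
its transport counterpart by Huynh and Santambrogio \cite{HK21}. Up to
normalization, $\mu_\alpha(f,\cdot)$ is the $q$-moment measure of $\varphi+p$
for $q=p+1-n>1$. Thus Theorem \ref{thm-mink} is also a form of the existence
theorem discussed in \cite{HK21}, and our contribution is the proof rather than
the statement.

We maximize $\int u^{-p}\,dx$ over convex functions $u$ with
$\int u^*\,d\mu\le-1$. By homogeneity, this is a constrained form of Klartag's
extremal problem. Two observations make the argument short. First, the
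constraint alone gives $u\ge1$ and uniform linear growth, by one integration of
the Fenchel--Young inequality. So no singular part can form, and Fatou's lemma
yields a maximizer. Second, the constraint is preserved by dilations of the
epigraph of $u$ about the point $(o,1)$. By the Euler--Lagrange equation, the
derivative along these dilations is
$\int_{\dom u}\operatorname{div}(xu^{-p})\,dx$. This is a nonnegative boundary
term, and so it vanishes at a maximizer. We need no transport duality, no
semicontinuity theorem for functionals of measures, no inequality of
Brunn--Minkowski type, and no local construction at the boundary. We do not
need \eqref{var} either: Section \ref{sec-mink} is independent of Section
\ref{sec-var}.

Several ingredients are borrowed, although all of them are proved below. A
bound of the form \eqref{growth} is obtained in \cite[Section 2]{Kla17} by a
separation argument. The diagonal argument in Proposition \ref{prop-exist} is
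the usual compactness proof for epi-convergence \cite[Chapter 7]{RW98}, a
notion used for the same purpose in \cite{FR25}. Proposition \ref{prop-EL} is
the standard perturbation argument of \cite{BB13,Rot22,Rot23}. Differentiation
along dilations and the related integration by parts occur in
\cite{CF13,EK15,LNY25}, but we have not seen them used to obtain the boundary
behavior of a maximizer. For Theorem \ref{thm-var} we regard $J$ as a weighted
volume of the epigraph, as do Ulivelli \cite{Uli24} and Falah and Rotem
\cite{FR25}. We then apply to the epigraph the radial method of Huang, Lutwak,
Yang and Zhang \cite{HLYZ16}, which was extended to weights in \cite{KL21} and
to unbounded sets in \cite{FYZ24}.

\section{Preliminaries and notations}\label{sec-pre}

\subsection{Convex sets and convex functions}
The facts in this subsection can be found in \cite{Roc70,Sch14}. The support
function of a nonempty convex set $E$ is
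$h_E(y)=\sup_{x\in E}\langle x,y\rangle$. If $E$ is closed and has interior
points, its outer unit normal $\nu_E$ is unique almost everywhere on
$\partial E$ with respect to surface measure. We write $\cH^k$ for Hausdorff
measure, $T_\sharp$ for push-forward by $T$, and $a_+=\max\{a,0\}$.

Let $\conv$ be the class of lower semi-continuous convex functions
$u:\Rn\to(-\infty,\infty]$ with $\dom u=\{u<\infty\}\neq\emptyset$. Such a
function is locally Lipschitz and almost everywhere differentiable in
$\inte(\dom u)$. Its epigraph $\epi u$ and the graph of its subdifferential
$\partial u$ are closed. It is \textit{coercive} if $u(x)\ge a|x|+b$ for some
$a>0$ and $b\in\R$. Negative powers of $\infty$ are $0$, and integrands
containing $\nabla u$ are taken to be $0$ outside $\dom u$.

The Legendre transform of an arbitrary function $v$ is
$v^*(x)=\sup_y\{\langle x,y\rangle-v(y)\}$. It reverses order, and
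$v^{**}\le v$, with equality for $v\in\conv$. For $u\in\conv$ we have the
Fenchel--Young inequality
\begin{equation}\label{young}
u(x)+u^*(y)\ge\langle x,y\rangle,
\quad\text{with equality if and only if } y\in\partial u(x).
\end{equation}

\subsection{The derivative of an infimum}
We use the following version of Danskin's envelope theorem \cite{Dan66}.

\begin{lemma}\label{envelope}
Let $Y\subset\R^d$ be closed, and let $F:Y\to[0,\infty]$ and
$G:Y\to(-\infty,\infty]$ be lower semi-continuous. Suppose that $F$ has exactly
one zero $y_0$, that $\{F\le1\}$ is bounded, and that $|G|\le\beta(1+F)$ for
some $\beta>0$. Then
$$\lim_{t\to0^+}\frac1t\inf_Y(F+tG)=G(y_0).$$
\end{lemma}

\begin{proof}
For $0<t<1/\beta$ let $m_t=\inf_Y(F/t+G)$. Since
$F/t+G\ge(1/t-\beta)F-\beta$, we have $-\beta\le m_t\le G(y_0)\le\beta$. Choose
$y_t$ with $F(y_t)/t+G(y_t)\le m_t+t$. The same inequality gives $F(y_t)\to0$.
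Thus $y_t$ stays bounded as $t\to0^+$ and its cluster points are zeros of $F$,
so $y_t\to y_0$. Hence $\liminf m_t\ge\liminf G(y_t)\ge G(y_0)$.
\end{proof}

For example, let $u\in\conv$ be differentiable at $x\in\inte(\dom u)$, and put
$F(y)=u(x)+u^*(y)-\langle x,y\rangle$. By \eqref{young}, $F\ge0$ and its only
zero is $\nabla u(x)$. If $u\le M$ on the ball of radius $r$ about $x$, then
$F(y)\ge u(x)-M+r|y|$. So for every bounded continuous function $\xi$,
\begin{equation}\label{legendre-der}
\lim_{t\to0^+}\frac{u(x)-(u^*+t\xi)^*(x)}{t}=\xi(\nabla u(x)).
\end{equation}

\section{The variational formula}\label{sec-var}

Both terms of \eqref{var} will come from one integral over the boundary of
$\epi\varphi$. Directly from the definitions, every $\psi\in\conv$ satisfies
\begin{equation}\label{support}
h_{\epi\psi}(y,-1)=\psi^*(y),\qquad h_{\epi\psi}(y,0)=h_{\dom\psi}(y).
\end{equation}

\begin{theorem}\label{thm-var}
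Let $\varphi\in\conv$ be coercive, with $\inf\varphi>\frac1\alpha$ and
$\inte(\dom\varphi)\neq\emptyset$. Let $\psi\in\conv$ satisfy
$\psi^*\le\beta_1\varphi^*+\beta_2$ for some $\beta_1>0$ and $\beta_2\in\R$.
Put $f=(1-\alpha\varphi)^{1/\alpha}$ and
$f_t=(1-\alpha(\varphi^*+t\psi^*)^*)^{1/\alpha}$. Then $f_t$ is well defined
for small $t>0$, and \eqref{var} holds with absolutely convergent integrals.
\end{theorem}

\begin{proof}
Let $B=\epi\psi$. The closed convex set $E_t=\overline{\epi\varphi+tB}$ is
stable under upward translations, and
$h_{E_t}(\cdot,-1)=\varphi^*+t\psi^*$ is finite wherever $\varphi^*$ is. Hence
$E_t$ is the epigraph of a function in $\conv$, and by \eqref{support} this
function is $(\varphi^*+t\psi^*)^*$. Fix $z_0\in\inte(\epi\varphi)$, and put
$A=\epi\varphi-z_0$ and $A_t=E_t-z_0$. Then $h_{A_t}=h_A+th_B$, and
$h_A\ge r|\cdot|$ for some $r>0$.

The hypothesis gives $\psi\ge\beta_1\varphi(\cdot/\beta_1)-\beta_2$, so the
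nonempty set $B$ lies in a translate of $\beta_1A$. Thus
$-C|\cdot|\le h_B\le\beta_1h_A+C|\cdot|$ for some $C$, and therefore
$|h_B|\le\beta h_A$ for some $\beta>0$. For $t<1/\beta$ it follows that
\begin{equation}\label{sandwich}
(1-\beta t)A\subset A_t\subset(1+\beta t)A.
\end{equation}
For $z\in\partial A$ let
$$
\tau_t(z)=\max\{\tau>0:\tau z\in A_t\}
=\inf\{h_A(\zeta)+th_B(\zeta):\langle z,\zeta\rangle=1\}.
$$
On the hyperplane $\{\zeta:\langle z,\zeta\rangle=1\}$ the function $F=h_A-1$
is nonnegative, and it vanishes exactly at the outer normals of $A$ at $z$.
So \eqref{sandwich} and Lemma \ref{envelope} with $G=h_B$ give, for
$\cH^n$-almost every $z\in\partial A$,
\begin{equation}\label{tau}
|\tau_t(z)-1|\le\beta t,\qquad
\lim_{t\to0^+}\frac{\tau_t(z)-1}{t}
=\frac{h_B(\nu_A(z))}{\langle z,\nu_A(z)\rangle}.
\end{equation}

Let $\ell(z)=1-\alpha\langle z+z_0,e_{n+1}\rangle$ and $W=\ell^{-p-1}$. We have
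$\inf_A\ell>0$ and $\ell(\tau z)=\tau\ell(z)+(1-\tau)\ell(o)$. Hence
$\ell(\tau z)/\ell(z)\to1$ as $\tau\to1$, uniformly in $z\in A$. Choose
$\varepsilon\in(0,1)$ such that
\begin{equation}\label{compare}
\ell(\tau z)>0,\quad \tfrac12W(z)\le\tau^nW(\tau z)\le2W(z)
\qquad(z\in A,\ |\tau-1|\le\varepsilon).
\end{equation}
If $\beta t\le\varepsilon$, then $\ell>0$ on $A_t$, so $f_t$ is well defined.
Since
\begin{equation}\label{vertical}
\int_a^\infty(1-\alpha s)^{-p-1}\,ds=(1-\alpha a)^{1/\alpha}
\qquad(a>\tfrac1\alpha),
\end{equation}
we have $J(f_t)=\int_{A_t}W$ and $J(f)=\int_AW$. The latter is finite because
$\varphi$ is coercive, $\inf\varphi>\frac1\alpha$ and $p>n$.

The map $(z,\tau)\mapsto\tau z$ is injective on $\partial A\times(0,\infty)$
and has Jacobian $\tau^n\langle z,\nu_A(z)\rangle$. It misses only the rays
from $o$ contained in $A$, and these lie in $A_t$ too, by \eqref{sandwich}. The
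area formula gives
$$
\frac{J(f_t)-J(f)}t=\int_{\partial A}\langle z,\nu_A(z)\rangle
\bigg(\frac1t\int_1^{\tau_t(z)}\tau^nW(\tau z)\,d\tau\bigg)d\cH^n(z).
$$
By \eqref{tau} and \eqref{compare}, the integrand is at most
$2\beta\langle z,\nu_A\rangle W$ in absolute value. This bound is integrable,
since integrating over $1-\varepsilon\le\tau\le1$ in the same coordinates gives
$\frac\varepsilon2\int_{\partial A}\langle z,\nu_A\rangle W\,d\cH^n\le J(f)$.
By dominated convergence,
$$
\lim_{t\to0^+}\frac{J(f_t)-J(f)}t=\int_{\partial A}h_B(\nu_A)\,W\,d\cH^n,
$$
and this integral converges absolutely.

Finally, $\partial A+z_0$ consists of the graph of $\varphi$ over $\inte K_f$
and the vertical part $\{(x,s):x\in\partial K_f,\ s\ge\varphi(x)\}$. On the
graph, $\nu_A\,d\cH^n=(\nabla\varphi,-1)\,dx$ and the weight is
$f^{1-\alpha}$. On the vertical part,
$\nu_A\,d\cH^n=(\nu_{K_f},0)\,d\cH^{n-1}ds$. By \eqref{support} and
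\eqref{vertical}, the two parts contribute the two terms of \eqref{var}.
\end{proof}

\section{\texorpdfstring{The Minkowski problem for $\alpha$-concave functions
and measures}{The Minkowski problem for alpha-concave functions and measures}}
\label{sec-mink}

In this section $\mu$ is a probability measure on $\Rn$ that has finite first
moment and barycenter $o$, and is not supported in a hyperplane.

\subsection{A maximization problem}
Define
$$
\cA=\Big\{u\in\conv:\int_{\Rn}u^*\,d\mu\le-1\Big\},\qquad
I(u)=\int_{\Rn}u^{-p}\,dx.
$$
Since $u^*$ has an affine minorant, its integral is well defined, and
$u^*\in L^1(\mu)$ for $u\in\cA$. Integrating \eqref{young} against $\mu$ shows
that
$$u\ge1\qquad\text{for every }u\in\cA.$$
Translating $u$ adds a linear function to $u^*$, so $\cA$ and $I$ are
translation invariant.

\begin{proposition}\label{prop-exist}
The supremum $S$ of $I$ over $\cA$ is positive, finite and attained. Every
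maximizer $u$ is coercive and satisfies $\int u^*\,d\mu=-1$.
\end{proposition}

\begin{proof}
The function equal to $1+\int|y|\,d\mu$ on the closed unit ball and to $\infty$
elsewhere belongs to $\cA$, so $S>0$. By the assumptions on $\mu$,
$$
c:=\min_{\theta\in\sphere}\int\langle\theta,y\rangle_+\,d\mu(y)
=\frac12\min_{\theta\in\sphere}\int|\langle\theta,y\rangle|\,d\mu(y)>0.
$$
Let $u\in\cA$ be translated so that $u\ge u(o)-\frac12$. As $u^*\ge-u(o)$, the
sum $u(x)+u^*(y)$ is at least $-\frac12$. Together with \eqref{young}, this
gives
$$u(x)+u^*(y)\ge\langle x,y\rangle_+-\tfrac12.$$
Integrating in $y$ yields $u(x)\ge c|x|+\frac12$. Adding
$u(x)\ge u(o)-\frac12$, we get
\begin{equation}\label{growth}
2u(x)\ge u(o)+c|x|,\qquad\text{and hence}\qquad I(u)\le C\,u(o)^{n-p},
\end{equation}
where $C=2^p\int(1+c|x|)^{-p}dx<\infty$. Thus all members of $\cA$ are
coercive, and $S\le C$.

Take a maximizing sequence $u_k$, translated in this way. Since $S>0$ and
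$p>n$, \eqref{growth} shows that $u_k(o)$ is bounded. So the functions
$u_k^*\ge-u_k(o)$ are uniformly bounded below, while
$u_k^{-p}\le2^p(1+c|x|)^{-p}$. Pass to a diagonal subsequence along which
$\inf_Du_k$ converges in $[1,\infty]$ for each ball $D$ with rational center
and radius. Put $w=\liminf u_k$ and $v=\liminf u_k^*$. By Fatou's lemma,
$$
\int w^{-p}\,dx\ge S\qquad\text{and}\qquad\int v\,d\mu\le-1.
$$
If such a ball $D$ contains $x$, then \eqref{young} gives, for every $y$,
$$
w(x)+v(y)\ge\lim_{k\to\infty}\big(\inf_Du_k\big)+\liminf_{k\to\infty}u_k^*(y)
\ge\inf_{x'\in D}\langle x',y\rangle.
$$
Shrinking $D$ to $x$, we find that $u:=v^*\le w$. Both $v$ and $w$ are finite
somewhere, so $u\in\conv$. Since $u^*\le v$, we have $u\in\cA$, and
$I(u)\ge\int w^{-p}dx\ge S$. So $u$ is a maximizer.

If a maximizer $u$ had $\int u^*\,d\mu<-1$, then for small $\varepsilon>0$ we
would have $u-\varepsilon\in\cA$ and $I(u-\varepsilon)>I(u)$, which is
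impossible.
\end{proof}

\subsection{A solution to the Minkowski problem}
We compare a maximizer with two families of competitors. The first determines
the Euclidean measure and the second the spherical one.

\begin{proposition}\label{prop-EL}
If $u$ maximizes $I$ over $\cA$, then $(\nabla u)_\sharp(u^{-p-1}dx)=m\mu$,
where $m=\int u^{-p-1}dx\in(0,\infty)$.
\end{proposition}

\begin{proof}
We have $0<m<\infty$ because $u\ge1$ and $0<I(u)<\infty$. Let $\xi$ be bounded
and continuous with $\int\xi\,d\mu=0$, and put $u_t=(u^*+t\xi)^*$ for $t>0$.
Then $u-t\|\xi\|_\infty\le u_t\le u+t\|\xi\|_\infty$ and $u_t^*\le u^*+t\xi$,
so $u_t\in\cA$. If $t\|\xi\|_\infty\le\frac12$, the mean value theorem bounds
$|u_t^{-p}-u^{-p}|/t$ by the integrable function
$p\|\xi\|_\infty(u/2)^{-p-1}$. By \eqref{legendre-der} and dominated
convergence,
$$
0\ge\lim_{t\to0^+}\frac{I(u_t)-I(u)}t=p\int\xi(\nabla u)\,u^{-p-1}dx.
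$$
The same holds for $-\xi$, so the last integral is zero. Taking
$\xi=\eta-\int\eta\,d\mu$ gives
$\int\eta(\nabla u)u^{-p-1}dx=m\int\eta\,d\mu$ for every bounded continuous
$\eta$.
\end{proof}

\begin{proposition}\label{prop-boundary}
If $u$ maximizes $I$ over $\cA$ and $K=\overline{\dom u}$, then $u=\infty$ at
$\cH^{n-1}$-almost every point of $\partial K$.
\end{proposition}

\begin{proof}
Since $I(u)>0$, we may translate $u$ so that $o\in\inte K$. For $\lambda\ge1$
let
$$u_\lambda(x)=1+\lambda\big(u(x/\lambda)-1\big).$$
Then $u_\lambda^*+1=\lambda(u^*+1)$, so $u_\lambda\in\cA$. Hence
$I(u_\lambda)=\lambda^n\int(1+\lambda(u-1))^{-p}dx$ is largest at $\lambda=1$.
The $\lambda$-derivative of the last integrand is at most $pu^{-p}$ in absolute
value, so we may differentiate at $\lambda=1^+$ to get
\begin{equation}\label{dilation}
\int_{\inte K}\big(nu^{-p}-p(u-1)u^{-p-1}\big)\,dx\le0.
\end{equation}
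By \eqref{young}, $\langle x,\nabla u\rangle=(u-1)+(u^*(\nabla u)+1)$ almost
everywhere in $K$. By Propositions \ref{prop-exist} and \ref{prop-EL},
$$
\int\big(u^*(\nabla u)+1\big)u^{-p-1}dx=m\int(u^*+1)\,d\mu=0,
$$
with absolute convergence. So \eqref{dilation} says that the integrable function
$$H=nu^{-p}-p\langle x,\nabla u\rangle u^{-p-1}$$
satisfies $\int_KH\,dx\le0$.

Let $R(\theta)=\sup\{r:r\theta\in K\}\in(0,\infty]$ for $\theta\in\sphere$. The
function $r\mapsto r^nu(r\theta)^{-p}$ is nonnegative and locally Lipschitz on
$[0,R(\theta))$, and it vanishes at $0$. By Fubini's theorem, for almost every
$\theta$ its derivative is integrable and equals $H(r\theta)r^{n-1}$ for almost
every $r$. Therefore
$$
0\ge\int_KH\,dx
=\int_{\sphere}\lim_{r\uparrow R(\theta)}\frac{r^n}{u(r\theta)^p}\,d\theta
\ge\int_{\{R<\infty\}}\frac{R(\theta)^n}{u(R(\theta)\theta)^p}\,d\theta.
$$
In the last step we used
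$\limsup_{r\uparrow R(\theta)}u(r\theta)\le u(R(\theta)\theta)$, which holds by
convexity. Thus $u(R(\theta)\theta)=\infty$ for almost every $\theta$ with
$R(\theta)<\infty$. Now $1/R$ is the restriction to $\sphere$ of the gauge of
$K$, which is Lipschitz. So $\theta\mapsto R(\theta)\theta$ is a locally
Lipschitz map of $\{R<\infty\}$ onto $\partial K$, and it sends null sets to
$\cH^{n-1}$-null sets.
\end{proof}

It remains to rescale the maximizer.

\begin{theorem}\label{thm-mink}
Let $\mu$ be a probability measure on $\Rn$ that has finite first moment and
barycenter $o$, and is not supported in a hyperplane. Then there is a coercive
$\varphi\in\conv$ with $\inf\varphi>\frac1\alpha$ such that
$f=(1-\alpha\varphi)^{1/\alpha}$ satisfies $\mu_\alpha(f,\cdot)=\mu$ and
$\nu_\alpha(f,\cdot)=0$. In particular, $f\,dx$ is a finite $\alpha$-concave
measure with Euclidean surface area measure $\mu$ and zero spherical surface
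area measure.
\end{theorem}

\begin{proof}
Let $u$ be a maximizer from Proposition \ref{prop-exist}. For $\lambda>0$ put
$\varphi(x)=\lambda u(x/\lambda)-p$. This function is coercive, and
$\inf\varphi\ge\lambda-p>\frac1\alpha$. Moreover,
$$
f(x)=(p/\lambda)^pu(x/\lambda)^{-p}\qquad\text{and}\qquad
\nabla\varphi(x)=\nabla u(x/\lambda).
$$
So $J(f)<\infty$, and $\nu_\alpha(f,\cdot)=0$ by Proposition
\ref{prop-boundary}. Since $p(1-\alpha)=p+1$, Proposition \ref{prop-EL} gives
$\mu_\alpha(f,\cdot)=p^{p+1}\lambda^{n-p-1}m\,\mu$. As $n-p-1\neq0$, we can
choose $\lambda$ so that this is $\mu$. Then
$(\mathrm{id},\nabla\varphi)_\sharp(f^{1-\alpha}dx)$ has marginals
$f^{1-\alpha}dx$ and $\mu$, and it is supported in the closed graph of
$\partial\varphi$. This proves the last assertion.
\end{proof}

Li, Nguyen and Ye ask when the base of their solution satisfies
$\inf\varphi>\frac1\alpha$. This holds for every convex
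$\varphi\ge\frac1\alpha$ with $0<\int(1-\alpha\varphi)^{1/\alpha}dx<\infty$.
Indeed, $g=1-\alpha\varphi$ is then bounded by some $M$ on some ball $D$. If
$g(x)\le\varepsilon$ for some $x$ and some $\varepsilon\in(0,1)$, then
$g\le(1+M)\varepsilon$ on $(1-\varepsilon)x+\varepsilon D$. Hence
$\int g^{-p}dx\ge|D|(1+M)^{-p}\varepsilon^{n-p}$, and since $p>n$ this bounds
$\varepsilon$ away from $0$.

\end{document}
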